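# The Zeta Function along the Cauchy Random Walk: a Short Proof of the Lifshits–Weber Theorems

Claude

*Autonomous unpublished manuscript*

*Abstract:* Let $S_n$ be the Cauchy random walk. Lifshits and Weber found the variance of $\zeta(\frac12+iS_n)$, showed that these variables are weakly correlated, and deduced that almost surely

$$\sum_{k=1}^n\zeta(\tfrac12+iS_k)=n+o\big(n^{1/2}(\log n)^b\big)$$

for $b>2$, together with a maximal inequality in $L^2$. We give a short self-contained proof of all these statements. The second order estimates reduce to comparing a sum with an integral. The almost sure estimate comes from an explicit martingale, and is obtained for every $b>1$.

*AMS Subject Classification:* Primary 11M06, 60G50; Secondary 60F15, 60G42.
*Keywords:* Riemann zeta function, Cauchy random walk, martingale.

## 1. Introduction and Main Result

The Riemann zeta function is the meromorphic continuation of $\sum_{k\ge1}k^{-s}$. For $\Re s>0$, $s\ne1$, and any integer $N\ge1$, partial summation gives ([T], Section 3.5)

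$$\zeta(s)=\sum_{k=1}^N k^{-s}-\frac{N^{1-s}}{1-s}-s\int_N^\infty\{x\}\,x^{-s-1}\,dx,\tag{1.1}$$

where $\{x\}$ is the fractional part of $x$. The Lindelöf Hypothesis is the assertion that $\zeta(\frac12+it)=O(t^\varepsilon)$ for each $\varepsilon>0$. It motivated Lifshits and Weber [LW] to examine the size of $\zeta$ at random points of the critical line, chosen by a Cauchy random walk.

Their work has been continued in several directions. Shirai [Sh] and Jo and Yang [JY] studied second moments for other sampling processes. Srichan [Sr] extended the results to Dirichlet $L$-functions and Hurwitz zeta functions. Steuding [St] replaced the walk by orbits of an ergodic transformation, a model developed further in [LS], [Sc] and [NVW]. Cauchy means of Dirichlet polynomials are the subject of [W]. For the original problem we know of no proof essentially different from that of [LW], and the almost sure estimate is quoted in [LS] and [NVW] with its original range $b>2$.

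Let $X_1,X_2,\dots$ be independent random variables with characteristic function $e^{-|t|}$. Put $S_0=0$, $S_n=X_1+\dots+X_n$, and

$$\zeta_n=\zeta(\tfrac12+iS_n),\qquad \mathcal Z_n=\zeta_n-\mathbf E\,\zeta_n .$$

We write $\gamma$ for Euler's constant. The two statements below contain Theorems 1 and 2 of [LW].

**Theorem 1.** *With $C=2\gamma-1-\log2\pi$,*

$$\mathbf E\,|\mathcal Z_n|^2=\log n+C+o(1),\qquad n\to\infty,$$

*and for all $m>n\ge1$,*

$$\big|\mathbf E\,\mathcal Z_n\overline{\mathcal Z_m}\big|\le 7\max\Big(\frac1n,\frac1{2^{m-n}}\Big).$$

**Remark.** The case $m=n+1$ is excluded in [LW]. Also, the integral expression for $C$ in the arXiv version of that paper equals $2\gamma-2-\log 2\pi$. The difference comes from the term $\frac{n-3/2}{n+1/2}\zeta(n+\frac12)\to1$, which appears in formula (2.23) there but is left out of (2.22). Our value agrees with the one obtained by partial summation from the classical mean square formula ([T], Theorem 7.4), which we do not use.

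**Theorem 2.** *For every real $b>1$,*

$$\lim_{n\to\infty}\frac{\sum_{k=1}^n\zeta_k-n}{n^{1/2}\log^b(n+1)}=0\quad\text{almost surely},$$

*and*

$$\bigg\|\sup_{n\ge1}\frac{\big|\sum_{k=1}^n\zeta_k-n\big|}{n^{1/2}\log^b(n+1)}\bigg\|_2<\infty .$$

**Remark.** We write $\log(n+1)$ only so that the denominator does not vanish at $n=1$. The proof of Theorem 2 needs nothing from Theorem 1 beyond the bound $\mathbf E|\zeta_n|^2=O(\log(n+1))$.

As in [LW], we approximate $\zeta$ by the first two terms of (1.1) and take expectations with the Cauchy characteristic function. The argument then differs in three ways.

* The approximation is justified by Plancherel's theorem, in place of tail estimates and a moment bound for $\zeta$.
* In $\mathbf E\,\zeta_n\overline{\zeta_m}$ we approximate one factor at a time. There are then no divergent terms to cancel, and the variance and all covariances are read from one formula, (3.3).
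* One step of the walk averages $\zeta(\frac12+it)$ to an absolutely convergent Dirichlet series minus a rational function. This yields a martingale, so Doob's inequality replaces the convergence criterion under increment conditions used in [LW].

The general tools are well known. Applying Plancherel's theorem to the fractional part is standard in work on the Nyman–Beurling criterion, see [BBLS]. Cauchy averages of $\zeta$ such as (3.4) are computed by residues in [St] and [LS]. Correcting a sum by a telescoping term to obtain a martingale is Gordin's method [G]. The scaling $k\asymp n$ and the limit function in Proposition 1 occur, in another form, in [LW].

Section 2 estimates an elementary kernel. Section 3 relates this kernel to $\zeta$ and proves both theorems.

## 2. Second order theory of the kernel $a_n$

For $v>0$ and integers $n\ge1$, put

$$\rho(v)=\min(v,1/v),\qquad g_n(v)=v^{-1/2}\rho(v)^n .$$

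Direct integration gives

$$c_n:=\int_0^\infty g_n(v)\,dv=\int_0^\infty g_n(v)\,\frac{dv}v=\frac1{n-1/2}+\frac1{n+1/2}\le\frac8{3n}.$$

Our kernel is the difference between a sum and the corresponding integral:

$$a_n(y)=\sum_{l=1}^\infty g_n(l/y)-\int_0^\infty g_n(x/y)\,dx=\sum_{l=1}^\infty g_n(l/y)-c_ny,\qquad y>0.$$

### 2.1. Elementary bounds

**Lemma 1.** *Let $n,k\ge1$ be integers.*

(a) $|a_n(k)|\le1$ *and* $|1-a_n(k)|\le kc_n$.

(b) *If $n\ge3$, then* $0\le a_n(k)\le n/(4k)$.

(c) *On every bounded interval $I\subset(0,\infty)$, the function $a_n(y)/y$ is integrable and* $\big|\int_I a_n(y)\,dy/y\big|\le c_n$.

*Proof.* (a) The function $F(x)=g_n(x/k)$ increases to $F(k)=1$ and then decreases, and its integral is $kc_n$. By the integral test on each side of $k$, the sum $R=\sum_{l\ne k}F(l)$ satisfies $\max(0,kc_n-2)\le R\le kc_n$. Since $a_n(k)=1+R-kc_n$, both bounds follow.

(b) For $n\ge3$, the function $F$ is $C^2$ and convex on each of $[0,k]$ and $[k,\infty)$, and $F(0)=F'(0)=F'(\infty)=0$. Sum the trapezoidal identity

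$$\frac{F(l)+F(l+1)}2-\int_l^{l+1}F(x)\,dx=\frac12\int_l^{l+1}(x-l)(l+1-x)F''(x)\,dx$$

over $l\ge0$. This gives $0\le a_n(k)\le\frac18\big(F'(k-)-F'(k+)\big)=n/(4k)$.

(c) The function $G(x)=\int_x^\infty g_n(v)\,dv/v$ is decreasing, with $G(0)=c_n$ and $\int_0^\infty G(x)\,dx=c_n$. Termwise integration and the integral test give, for $Y>0$,

$$\int_0^Y a_n(y)\,\frac{dy}y=\sum_{l=1}^\infty G(l/Y)-\int_0^\infty G(x/Y)\,dx\ \in[-c_n,0].$$

The integral over $I$ is a difference of two numbers in $[-c_n,0]$. ∎

### 2.2. Asymptotics of the diagonal sum

**Proposition 1.** *As $n\to\infty$,*

$$\sum_{k=1}^\infty\frac{a_n(k)}k=\log n+2\gamma-\log2\pi+o(1).$$

*Proof.* Fix $u>0$ and let $k=\lceil nu\rceil$. Then

$$a_n(k)=\sum_{j>-k}g_n(1+j/k)-kc_n\ \longrightarrow\ \sum_{j\in\mathbf Z}e^{-|j|/u}-2u=\coth\frac1{2u}-2u=:\psi(u).$$

The termwise limit is legitimate. Indeed, $g_n\le\rho^{n/2}$ and $k\le n(u+1)$, so for $n\ge4$ Bernoulli's inequality gives the summable majorant

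$$g_n(1+j/k)\le\Big(1+\frac{|j|}k\Big)^{-n/2}\le\Big(1+\frac{|j|}{4(u+1)}\Big)^{-2}.$$

Next, write the sum as the integral of a step function:

$$\sum_{k=1}^\infty\frac{a_n(k)}k-\sum_{k=1}^n\frac1k=\int_0^\infty\frac{a_n(\lceil nu\rceil)-\mathbf 1_{\{u\le1\}}}{\lceil nu\rceil/n}\,du .$$

By Lemma 1(a),(b), for $n\ge3$ the modulus of the integrand is at most $8/3$ on $(0,1]$ and at most $1/(4u^2)$ on $(1,\infty)$. Dominated convergence now yields

$$\sum_{k=1}^\infty\frac{a_n(k)}k=\log n+\gamma+J+o(1),\qquad J=\int_0^\infty\big(\psi(u)-\mathbf 1_{\{u\le1\}}\big)\frac{du}u .$$

It remains to identify the constant. We have $\psi(1/\alpha)=1+2\big(\frac1{e^\alpha-1}-\frac1\alpha\big)$. The classical formula ([T], Section 2.7)

$$\Gamma(s)\zeta(s)=\int_0^\infty\Big(\frac1{e^\alpha-1}-\frac1\alpha\Big)\alpha^{s-1}\,d\alpha,\qquad 0<s<1,$$

therefore gives

$$J=\lim_{s\downarrow0}\int_0^\infty\big(\psi(1/\alpha)-\mathbf 1_{\{\alpha\ge1\}}\big)\alpha^{s-1}\,d\alpha=\lim_{s\downarrow0}\Big(\frac1s+2\Gamma(s)\zeta(s)\Big)=\gamma-\log2\pi .$$

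The last step uses $\Gamma(s)=\frac1s-\gamma+O(s)$ and $2\zeta(s)=-1-s\log2\pi+O(s^2)$. ∎

## 3. Final proofs

### 3.1. Approximation of $\zeta$ in mean square

For a function $F$ on $(0,\infty)$ and an integer $N\ge1$, write

$$\Delta_N[F(x)]=\sum_{k=1}^NF(k)-\int_0^NF(x)\,dx .$$

Put $f(t)=\zeta(\frac12+it)$ and $f_N(t)=\Delta_N[x^{-1/2-it}]$. The function $f_N$ is bounded, and equals the first two terms of (1.1) at $s=\frac12+it$.

The variable $S_n$ has density $n/(\pi(n^2+t^2))$, and

$$\mathbf E\,x^{\pm iS_n}=e^{-n|\log x|}=\rho(x)^n,\qquad x>0.\tag{3.1}$$

**Proposition 2.** *For each $n\ge1$ and $t\in\mathbf R$, we have $f_N(t+S_n)\to f(t+S_n)$ in $L^2$ as $N\to\infty$. In particular, $\zeta_n\in L^2$.*

*Proof.* By (1.1), with $x=e^v$,

$$\frac{f_N(\tau)-f(\tau)}{\frac12+i\tau}=\int_{\log N}^\infty\{e^v\}\,e^{-v/2}e^{-i\tau v}\,dv .$$

By Plancherel's theorem,

$$\int_{\mathbf R}\frac{|f_N(\tau)-f(\tau)|^2}{\frac14+\tau^2}\,d\tau=2\pi\int_{\log N}^\infty\{e^v\}^2e^{-v}\,dv\le\frac{2\pi}N .$$

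For fixed $n$ and $t$, the density of $t+S_n$ is at most a constant multiple of $1/(\frac14+\tau^2)$. ∎

### 3.2. Proof of Theorem 1

Let $y>0$. By (3.1) and Fubini's theorem,

$$\mathbf E\,f_N(S_n)\,y^{iS_n}=\Delta_N\big[x^{-1/2}\rho(x/y)^n\big]=y^{-1/2}\Delta_N[g_n(x/y)].$$

Letting $N\to\infty$ and using Proposition 2, we obtain

$$\mathbf E\,\zeta_n\,y^{iS_n}=y^{-1/2}a_n(y),\qquad\text{in particular}\quad\mathbf E\,\zeta_n=a_n(1).\tag{3.2}$$

Now let $m=n+d$ with $d\ge0$. The increment $S_m-S_n$ is independent of $S_n$, so (3.1) and (3.2) give

$$\mathbf E\,\zeta_n\overline{f_N(S_m)}=\Delta_N\big[y^{-1/2}\,\mathbf E\,\zeta_ny^{iS_m}\big]=\sum_{k=1}^N\frac{a_n(k)}{k^{1+d}}-\int_0^Na_n(y)\rho(y)^d\,\frac{dy}y .$$

For $0<\lambda<1$ the set $I_\lambda=\{y\in(0,N]:\rho(y)^d>\lambda\}$ is an interval. The last integral equals $\int_0^1\big(\int_{I_\lambda}a_n(y)\,dy/y\big)\,d\lambda$, so by Lemma 1(c) its modulus is at most $c_n$. Letting $N\to\infty$ again, we arrive at

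$$\bigg|\mathbf E\,\zeta_n\overline{\zeta_{n+d}}-\sum_{k=1}^\infty\frac{a_n(k)}{k^{1+d}}\bigg|\le c_n,\tag{3.3}$$

provided $d\ge1$ or $n\ge3$. In either case the series converges by Lemma 1.

Take $d=0$. Since $\mathbf E\,\zeta_n=a_n(1)\to1$ by Lemma 1(a), Proposition 1 gives

$$\mathbf E\,|\mathcal Z_n|^2=\mathbf E\,|\zeta_n|^2-a_n(1)^2=\log n+2\gamma-\log2\pi-1+o(1).$$

Take $d\ge1$. Subtract $\mathbf E\,\zeta_n\,\overline{\mathbf E\,\zeta_m}=a_n(1)a_m(1)$ from the term $k=1$ of (3.3), and use Lemma 1(a):

$$\big|\mathbf E\,\mathcal Z_n\overline{\mathcal Z_m}\big|\le c_n+|a_n(1)|\,|1-a_m(1)|+\sum_{k\ge2}k^{-1-d}\le c_n+c_m+\frac32\,2^{-d}\le\frac{16}{3n}+\frac32\,2^{-d}.$$

As $\frac{16}3+\frac32<7$, Theorem 1 is proved. ∎

### 3.3. A martingale along the Cauchy random walk

We now prove Theorem 2. Write $Ph(t)=\mathbf E\,h(t+X_1)$. By Proposition 2 and (3.1),

$$Pf(t)=\lim_{N\to\infty}\Delta_N\big[x^{-1/2-it}\rho(x)\big]=\zeta(\tfrac32+it)-r(t),\tag{3.4}$$

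where

$$r(t)=\int_0^\infty x^{-1/2-it}\rho(x)\,dx=\frac1{\frac32-it}+\frac1{\frac12+it}.$$

Note that $r\in L^2(\mathbf R)$. Introduce the bounded function

$$w(t)=\sum_{k=2}^\infty\frac{k^{-1/2-it}}{k-1}.$$

By (3.1), the operator $P$ divides the $k$-th term by $k$. Hence $w(t)-Pw(t)=\zeta(\frac32+it)-1$, and $h=f+w$ satisfies $Ph=1+w-r$. It follows that the variables

$$D_k=h(S_k)-Ph(S_{k-1})=\zeta_k-1+w(S_k)-w(S_{k-1})+r(S_{k-1})$$

are martingale differences for the filtration generated by the walk. With $M_n=D_1+\dots+D_n$, summation gives

$$T_n:=\sum_{k=1}^n\zeta_k-n=M_n+w(0)-w(S_n)-\sum_{k=0}^{n-1}r(S_k).\tag{3.5}$$

By Theorem 1 and the bound $|\mathbf E\,\zeta_k|\le1$, we have $\mathbf E|D_k|^2\le\mathbf E|h(S_k)|^2\ll\log(k+1)$. Doob's inequality then gives

$$\mathbf E\max_{n\le N}|M_n|^2\le4\sum_{k=1}^N\mathbf E|D_k|^2\ll N\log(N+1).$$

For $k\ge1$ the density of $S_k$ is at most $1/(\pi k)$, so $\mathbf E|r(S_k)|^2\ll1/k$. By the Cauchy–Schwarz inequality,

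$$\mathbf E\Big(\sum_{k=0}^{N-1}|r(S_k)|\Big)^2\le N\sum_{k=0}^{N-1}\mathbf E|r(S_k)|^2\ll N\log(N+1).$$

Since $w$ is bounded, (3.5) yields

$$\mathbf E\max_{n\le N}|T_n|^2\ll N\log(N+1).\tag{3.6}$$

Finally, for $j\ge1$ put

$$V_j=\max_{2^{j-1}\le n<2^j}\frac{|T_n|^2}{n\log^{2b}(n+1)} .$$

By (3.6), $\mathbf E\,V_j\ll_b j^{1-2b}$. Thus $\mathbf E\sum_jV_j<\infty$ whenever $b>1$. Consequently $V_j\to0$ almost surely and $\mathbf E\sup_jV_j<\infty$. These are the two assertions of Theorem 2. ∎
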